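# Compactness Beyond Relations: the infinite behaviour of probabilistic and quantum processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comfort and de Felice describe the behaviour of a stateful process by a net of finite observations. Their compactness theorem glues such a net into one infinite process when the observations are closed relations between compact Hausdorff spaces, and they ask for probabilistic and quantum versions. We prove a compactness theorem for every process theory they consider. In a discard bicategory with infinite tensor products, we show that compactness holds if and only if directed meets exist and are preserved by both compositions. This gives a functorial Kolmogorov extension theorem for substochastic processes, and its analogue for post-selected operations between arbitrary unital C\*-algebras. For finite-dimensional quantum operations we determine which behaviours have the same limit and, in discrete time, which infinite processes arise. For unnormalised quantum processes, limits on quasi-local C\*-algebras neither separate behaviours nor compose. We construct instead a category of algebraic quantum relations into which these behaviours embed fully and faithfully. A full and faithful embedding also holds for affine relations over any field.

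## 1 Introduction

A process that never halts can only be watched for a finite time. Yet we usually reason about it as one infinite object: a set of trajectories, a measure on paths, or a channel on a spin chain. Comfort and de Felice [1] take the finite view as primitive. From a process theory $\mathcal C$ they build a category $\operatorname{Obs}(\mathcal C)$ of *behaviours*, whose morphisms are classes of nets of finite observations. Their compactness theorem [1, Thm. 5.5] returns to the infinite view through a functor

$$\operatorname{Lim}\colon \operatorname{Obs}(\operatorname{Rel}(\mathsf{KHaus}))\longrightarrow \operatorname{Rel}(\mathsf{KHaus}).$$

They show that it is faithful on finite sets, and deduce a version for affine relations over finite fields. They leave the substochastic and post-selected quantum cases open [1, §7]. This paper addresses the general question:

> *Which process theories have a compactness theorem, and how much of a behaviour does the limit remember?*

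**What is the limit of a behaviour?** Each observation is an upper bound on the infinite process. We define the limit to be the greatest infinite process that obeys all these bounds. The definition uses no topology, so it applies to any process theory with infinite systems. The issue is whether such limits exist and compose.

**What is an infinite quantum process?** The answer depends on whether probabilities are recorded. If they are, the probability of passing infinitely many post-selections is an observable that need not be quasi-local, and we pass to the bidual. If only possibilities are recorded, a constraint can persist in every finite context while its probability tends to zero. We then replace C\*-algebras by algebras of strictly local observables, and channels by bimodules.

**Results.**

i. *A criterion for compactness* (Theorem 3.4). Given infinite tensor products, limits exist and form a monoidal functor exactly when directed meets exist and are preserved by composition and tensor.

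ii. *Substochastic processes* (Theorem 4.1). Compactness holds for subprobability kernels between standard Borel spaces, over countably many sites.

iii. *Relations* (Theorem 4.3). Every regular category has a faithful limit functor. For finite sets, and for affine relations over any field, it is full and faithful.

iv. *Post-selected quantum processes* (Theorems 5.2, 5.3 and 5.5). Compactness holds for all unital C\*-algebras. For matrix algebras, two behaviours have the same limit exactly when they verify each other's observations up to arbitrarily small noise. Some such loss is unavoidable (Proposition 5.4). In discrete time, the limits are the causal channels post-selected on never failing.

v. *Unnormalised quantum processes* (Theorem 6.6). Their behaviours form a full subcategory of a category of quantum relations. The natural C\*-algebraic version of this statement is false (Proposition 6.2).

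**Related work.** Infinite tensor products were axiomatised by Fritz and Rischel [3]. Lorenzin and Zanasi [6] construct them from finite approximations of total processes. Staton and Summers [7] and Fritz and Lorenzin [8] treat them for unital completely positive maps. Our hypothesis on meets is, in the countable case, the σ-continuity of Fritz et al. [4]. They and Shah Mohammed [5] obtain infinite tensors of partial morphisms in quasi-Markov categories. That setting excludes subprobability kernels and quantum operations. We treat arbitrary monotone nets, and also prove the hypothesis necessary. The use of von Neumann algebras to obtain order-complete hom-sets follows Cho [10].

Causal channels on quasi-local algebras are due to Kretschmann and Werner [9]. For the stabilizer fragment, Comfort and de Felice [2] show that the behaviour of a delayed ZX-diagram determines an infinite stabilizer group. Quantum relations are due to Weaver [11]. Their description by left ideals appears in [11, 12], and the use of Kraus spans in [13]. Polo Ojito, Prodan and Stoiber [14] relate decreasing nets of local projections to hereditary subalgebras of the quasi-local algebra. Our relations are purely algebraic, and Proposition 6.2 explains why.

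Proofs are collected in the appendices.

## 2 Behaviours

In this section we recall what we need from [1].

**Definition 2.1.** A **discard bicategory** is a symmetric monoidal category with a preorder $\subseteq$ on each hom-set, respected by $\circ$ and $\otimes$, and with effects $\top_X\colon X\to I$ such that

$$\top_{X\otimes Y}=\top_X\otimes\top_Y,\qquad \top_I=1_I,\qquad \top_Y f\subseteq\top_X\quad\text{for all } f\colon X\to Y.$$

A morphism is **total** if the last inclusion is an equality. A **discard bicategory functor** is a monotone strong symmetric monoidal functor preserving discards.

Throughout, $\mathcal I$ is an infinite set of sites, of cardinality $\kappa$. We fix a set $\mathcal J$ of finite subsets of $\mathcal I$, called **contexts**, such that every finite subset lies in a context. The letters $j,k,l$ denote contexts. By **discrete time** we mean $\mathcal I=\mathbb N$ with the contexts $[0,n]$.

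For a family of objects $\mathbf X=(X_i)_{i\in\mathcal I}$, put $X_j=\bigotimes_{i\in j}X_i$. For $j\subseteq k$, let $\pi^k_j\colon X_k\to X_j$ discard the factors outside $j$. We suppress shuffles of tensor factors.

**Definition 2.2.** A **monotone net** $\mathbf f\colon\mathbf X\to\mathbf Y$ consists of morphisms $f_j\colon X_j\to Y_j$ such that

$$\pi^k_j f_k\subseteq f_j\pi^k_j\qquad\text{whenever } j\subseteq k.$$

It is **causal** if these are equalities. We write $\mathbf f\subseteq\mathbf g$ if for every $j$ there is $k\supseteq j$ with $\pi^k_jf_k\subseteq g_j\pi^k_j$. A **behaviour** is a class of monotone nets under mutual inclusion.

With contextwise operations, behaviours form a poset-enriched discard bicategory $\operatorname{Obs}(\mathcal C)$ [1, Thm. 4.9]. A discard bicategory functor $F$ induces one, $\operatorname{Obs}(F)$, contextwise. If $F$ reflects the order then so does $\operatorname{Obs}(F)$, and if $F$ is also full then so is $\operatorname{Obs}(F)$ [1, Prop. 4.10].

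**Example 2.3.** The process theories of [1] are the following, together with their subcategories.

- $\mathsf{Par}$ consists of partial functions, ordered by restriction.
- $\operatorname{Rel}(\mathcal E)$ consists of relations in a regular category $\mathcal E$, ordered by inclusion.
- $\mathsf{BorelStoch}_{\le1}$ consists of subprobability kernels between standard Borel spaces. Here $f\subseteq g$ if $f(dy|x)=r(y,x)\,g(dy|x)$ for a measurable $r$ with values in $[0,1]$.
- $\mathsf{CPM}$, $\mathsf{CPTNI}$ and $\mathsf{CPTP}$ consist of completely positive (CP) maps between nonzero matrix algebras, respectively arbitrary, trace-nonincreasing and trace-preserving. Each has the **purification order** of [15]: $f\subseteq g$ if $f=(e\otimes1)h$ and $g=(\top\otimes1)h$ for a morphism $h$ and an effect $e$ of that category. In $\mathsf{CPTNI}$ and $\mathsf{CPTP}$ this says that $g-f$ is CP [1, Prop. 2.17].

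## 3 Compactness theorem

We now determine when limits of behaviours exist and compose. Let $\mathcal D$ be a poset-enriched discard bicategory. We first say what an infinite system is, using an ordered form of the definition in [3].

**Definition 3.1.** An **infinite tensor product** of $\mathbf X$ is an object $X_\infty$ with total morphisms $\pi_j\colon X_\infty\to X_j$ satisfying $\pi^k_j\pi_k=\pi_j$, such that for every $Z$ the map $h\mapsto(\pi_jh)_j$ is an order isomorphism

$$\mathcal D(Z,X_\infty)\;\cong\;\{(h_j\colon Z\to X_j)_j \mid \pi^k_jh_k=h_j\}.$$

We say that $\mathcal D$ **has infinite tensor products** if every family has one, and $(X_\infty\otimes Y_\infty,\pi_j\otimes\pi_j)$ is one for $\mathbf X\otimes\mathbf Y$.

Such products are unique up to a unique isomorphism commuting with the projections. These isomorphisms are total and coherent, and we use them as identifications.

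**Definition 3.2.** A morphism $F\colon X_\infty\to Y_\infty$ **satisfies** a monotone net $\mathbf f$ if $\pi_jF\subseteq f_j\pi_j$ for all $j$. The **limit** $\operatorname{Lim}\mathbf f$ is the greatest such morphism, when it exists.

**Definition 3.3.** $\mathcal D$ is **$\kappa$-continuous** if every downward directed set of at most $\kappa$ parallel morphisms has a meet, and these meets are preserved by precomposition, postcomposition and tensoring with any morphism. It is **continuous** if this holds for every $\kappa$.

**Theorem 3.4 (Compactness).** *Let $\mathcal D$ be a poset-enriched discard bicategory with infinite tensor products. The following are equivalent:*

i. *$\mathcal D$ is $\kappa$-continuous;*

ii. *every monotone net has a limit, and $\mathbf X\mapsto X_\infty$, $\mathbf f\mapsto\operatorname{Lim}\mathbf f$ is a discard bicategory functor $\operatorname{Obs}(\mathcal D)\to\mathcal D$.*

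*In that case the limit is determined by*

$$\pi_j\operatorname{Lim}\mathbf f=\bigwedge_{k\supseteq j}\pi^k_jf_k\pi_k. \tag{1}$$

Given a discard bicategory functor $\mathcal C\to\mathcal D$, we also write $\operatorname{Lim}$ for the composite $\operatorname{Obs}(\mathcal C)\to\operatorname{Obs}(\mathcal D)\to\mathcal D$. It remains to find a suitable $\mathcal D$ for each process theory, and to compute what the limit retains.

## 4 Classical processes

### 4.1 Partial and probabilistic processes

Partial functions and subprobability kernels already contain their own limits.

**Theorem 4.1 (Substochastic Kolmogorov extension).** *$\mathsf{Par}$ is continuous and has infinite tensor products. If $\mathcal I$ is countable, then $\mathsf{BorelStoch}_{\le1}$ is $\aleph_0$-continuous and has infinite tensor products. Both therefore have a limit functor.*

*Explicitly, a monotone net of subprobability kernels has as its limit the unique kernel $\prod_iX_i\to\prod_iY_i$ such that, for every Borel set $E\subseteq Y_j$,*

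$$(\operatorname{Lim}\mathbf f)(\pi_j^{-1}E\mid x)=\inf_{k\supseteq j}f_k(E\times Y_{k\setminus j}\mid \pi_kx).$$

### 4.2 Nondeterministic processes

Relations between sets are not continuous: the subsets $[n,\infty)\subseteq\mathbb N$ are nonempty, but their meet is empty. The following condition rules this out.

**Lemma 4.2.** *Let $\mathcal F$ be a regular category with cofiltered limits, in which a cofiltered limit of regular epimorphisms is a regular epimorphism. Then $\operatorname{Rel}(\mathcal F)$ is continuous and has infinite tensor products.*

Taking $\mathcal F=\mathsf{KHaus}$ gives the compactness theorem of [1]. We use two further choices. One is the pro-completion $\operatorname{Pro}(\mathcal E)$ of a regular category, which we regard as small by enlarging the universe if necessary. For the other, give a field $\mathbb K$ the discrete topology. Let $\mathsf{LCAff}_{\mathbb K}$ consist of the closed, possibly empty, affine subspaces of the powers $\mathbb K^S$, with continuous affine maps. Write $\mathsf{AR}^{\mathrm{fd}}_{\mathbb K}$ for the category of affine relations between finite-dimensional vector spaces.

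**Theorem 4.3.** *For every regular category $\mathcal E$ and every field $\mathbb K$, the following limit functors exist and reflect the order, so are faithful:*

i. $\operatorname{Obs}(\operatorname{Rel}(\mathcal E))\to\operatorname{Rel}(\operatorname{Pro}(\mathcal E))$;

ii. $\operatorname{Obs}(\operatorname{Rel}(\mathsf{FSet}))\to\operatorname{Rel}(\mathsf{KHaus})$, *where $\mathsf{FSet}$ denotes finite sets;*

iii. $\operatorname{Obs}(\mathsf{AR}^{\mathrm{fd}}_{\mathbb K})\to\operatorname{Rel}(\mathsf{LCAff}_{\mathbb K})$.

*The last two are also full.*

Forgetting the topology in (iii) removes the finiteness of the field from [1, Prop. 6.3].

### 4.3 Linear time-invariant systems

Take $\mathcal I=\mathbb Z$ with the finite intervals as contexts. A behaviour between constant families $\mathbb K^p$ and $\mathbb K^q$ is **linear** if it is represented by linear subspaces, and **time-invariant** if it equals its translate. Let $\Delta$ be the shift on $\mathbb K^{\mathbb Z}$.

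**Corollary 4.4.** *Over any field, $\operatorname{Lim}$ is an isomorphism from the category of linear time-invariant behaviours onto Willems' category, whose morphisms are the subspaces $\ker P(\Delta)\subseteq(\mathbb K^{\mathbb Z})^{p+q}$, for $P$ a matrix of Laurent polynomials, composed as relations.*

Fong, Rapisarda and Sobociński [19] give a sound and complete graphical calculus for the latter category. Their calculus is therefore complete for linear time-invariant behaviours as well.

## 5 Post-selected quantum processes

In this section we glue nets of quantum operations, working in the Heisenberg picture. All C\*-algebras are unital and nonzero, and $\otimes$ is the maximal tensor product.

### 5.1 Quantum compactness

Post-select every qubit of a chain on $|0\rangle$. The success effects decrease to a projection that lies in the bidual of the quasi-local algebra, but not in the algebra itself. This suggests the following target.

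**Definition 5.1.** The category $\mathsf{QO}$ of **quantum operations** has C\*-algebras as objects. A morphism $f\colon A\to B$ is a CP map $f\colon B\to A^{**}$ with $f(1)\le1$. Writing $\tilde f\colon B^{**}\to A^{**}$ for its normal extension, we set

$$(g\circ f)(c)=\tilde f(g(c)),\qquad (f\otimes f')(b\otimes b')=f(b)f'(b').$$

The discard is the unit map, and $f\subseteq g$ if $g-f$ is CP. We call $f$ **quasi-local** if $f(B)\subseteq A$.

By trace duality, $\mathsf{CPTNI}$ is the full subcategory on the matrix algebras, and $\mathsf{CPTP}$ consists of its total morphisms. All these morphisms are quasi-local.

**Theorem 5.2 (Quantum compactness).** *$\mathsf{QO}$ is a continuous discard bicategory. It has infinite tensor products, given by the quasi-local algebras $A_\infty=\overline{\bigcup_jA_j}$. Hence there is a limit functor $\operatorname{Obs}(\mathsf{QO})\to\mathsf{QO}$. For $b\in B_j$ it is given by the ultraweak limit*

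$$(\operatorname{Lim}\mathbf f)(b)=\lim_{k\supseteq j}f_k(b).$$

### 5.2 What the limit remembers

When $B_j$ is a matrix algebra, let $N_j(b)=\operatorname{Tr}(b)1$ be the unnormalised completely noisy map.

**Theorem 5.3.** *Let $\mathbf f,\mathbf g\colon\mathbf A\to\mathbf B$ be monotone nets of quasi-local morphisms.*

i. *Suppose the $B_i$ are matrix algebras. Then $\operatorname{Lim}\mathbf f\subseteq\operatorname{Lim}\mathbf g$ if and only if, for every $j$ and $\varepsilon>0$, there is $k\supseteq j$ such that $g_j+\varepsilon N_j-f_k|_{B_j}$ is CP.*

ii. *$\operatorname{Lim}\mathbf f$ is quasi-local if and only if the net $f_j(1)$ converges in norm.*

iii. *$\operatorname{Lim}$ is a bijection from behaviours of total quasi-local nets onto unital CP maps $T\colon B_\infty\to A_\infty$ with $T(B_j)\subseteq A_j$ for all $j$.*

In discrete time, the maps in (iii) are the **causal channels** of Kretschmann and Werner [9] on a half-line. Their two-sided channels are included by placing the algebra of the whole past at site $0$.

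Setting $\varepsilon=0$ in (i) gives the order on behaviours. No choice of functor into kernels or quantum operations removes this small discrepancy.

**Proposition 5.4.** *Let $\mathcal C$ be $\mathsf{CPTNI}$ or $\mathsf{BorelStoch}_{\le1}$. No strong monoidal functor from $\operatorname{Obs}(\mathcal C)$ to a category whose scalars form a multiplicative submonoid of $\mathbb C$ is faithful.*

### 5.3 Which processes are limits

We work in discrete time. Attach a classical flag to each output by setting $B'_i=B_i\otimes\mathbb C^2$. Let $p_n$ be the indicator that the flags at times $0,\dots,n$ all equal $1$.

**Theorem 5.5 (Structure theorem).** *A morphism $\Phi\colon A_\infty\to B_\infty$ of $\mathsf{QO}$ is the limit of a quasi-local monotone net if and only if there is a causal channel $T\colon B'_\infty\to A_\infty$ such that*

$$\Phi(b)=\lim_{n\to\infty}T(b\otimes p_n)\quad\text{ultraweakly, for all } b\in\textstyle\bigcup_mB_{[0,m]}.$$

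Every such $\Phi$ lies below the causal channel $b\mapsto T(b\otimes1)$. That condition alone is not sufficient, even for classical bits.

**Proposition 5.6.** *With $A_i=B_i=\mathbb C^2$, there is a quasi-local morphism that lies below a causal channel and is not the limit of any monotone net.*

## 6 Unnormalised quantum processes

We turn to $\mathsf{CPM}$, the compact closed quantum theory of [1, 2]. We first show that the approach of Section 5 fails here, and then give a target for which the limit is full and faithful.

### 6.1 Two obstructions

The order on $\mathsf{CPM}$ records only what is possible.

**Lemma 6.1.** *For parallel morphisms of $\mathsf{CPM}$ the following are equivalent: $f\subseteq g$; the map $cg-f$ is CP for some $c>0$; the span of the Kraus operators of $f$ lies in that of $g$.*

The evident target is thus the category $\mathsf{CP}$ defined like $\mathsf{QO}$, but without the bound $f(1)\le1$, and with $f\subseteq g$ when some $cg-f$ is CP. We read Definition 3.2 in $\mathsf{CP}$ using the quasi-local algebras.

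**Proposition 6.2.** *Work in discrete time with a qubit at each site.*

i. *There are two distinct behaviours in $\operatorname{Obs}(\mathsf{CPM})$ satisfied by exactly the same morphisms of $\mathsf{CP}$.*

ii. *If morphisms $\eta$ and $e$ of $\mathsf{CP}$ satisfy the nets of Bell states and Bell effects respectively, then $(e\otimes1)(1\otimes\eta)=0$.*

In $\operatorname{Obs}(\mathsf{CPM})$ the composite in (ii) is the identity. So no monoidal functor can send families to their quasi-local algebras and each behaviour to a morphism of $\mathsf{CP}$ satisfying it.

### 6.2 Algebraic quantum relations

Call a nonzero unital complex algebra **locally semisimple** if each finite subset lies in a finite-dimensional semisimple unital subalgebra. This class is closed under directed unions and under the algebraic tensor product, which we now denote by $\otimes$.

**Definition 6.3.** The category $\mathsf{QRel}$ has locally semisimple algebras as objects. A morphism $r\colon A\to B$ is specified by a left ideal $\operatorname{Ann}(r)$ of $B\otimes A^{\mathrm{op}}$, and $r\subseteq s$ means $\operatorname{Ann}(s)\subseteq\operatorname{Ann}(r)$.

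An element $m$ of a $B$–$A$-bimodule $M$ defines a morphism $[m]$ through its annihilator, and every morphism has this form. We set

$$[n]\circ[m]=[\,n\otimes m\in N\otimes_BM\,],\qquad [m]\otimes[m']=[\,m\otimes m'\in M\otimes_{\mathbb C}M'\,].$$

A unital homomorphism $B\to A$ makes $A$ a $B$–$A$-bimodule, and so gives a morphism $[1]\colon A\to B$. Identities, symmetries and discards are defined in this way.

One should think of $\operatorname{Ann}(r)$ as the equations that $r$ imposes on inputs and outputs. For commutative algebras, Stone duality identifies these ideals with closed relations between profinite spaces.

**Proposition 6.4.** *$\mathsf{QRel}$ is a continuous discard bicategory. It has infinite tensor products, given by the algebras of local observables $A_\infty=\bigcup_jA_j$.*

A CP map with Kraus operators $v_1,\dots,v_n\colon\mathcal H\to\mathcal K$ determines the element $(v_1,\dots,v_n)$ of the $\mathcal B(\mathcal K)$–$\mathcal B(\mathcal H)$-bimodule $\operatorname{Hom}(\mathcal H,\mathcal K)^n$.

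**Lemma 6.5.** *The assignment $f\mapsto[(v_1,\dots,v_n)]$ is a full, order-reflecting discard bicategory functor $\mathsf{CPM}\to\mathsf{QRel}$.*

**Theorem 6.6 (Compactness for unnormalised processes).** *The functor $\operatorname{Lim}\colon\operatorname{Obs}(\mathsf{CPM})\to\mathsf{QRel}$ is full, faithful and order-reflecting. It is therefore an equivalence of discard bicategories onto the full subcategory of algebras $\bigotimes_{i\in\mathcal I}M_{d_i}(\mathbb C)$.*

## 7 Conclusion

We characterised compactness for discard bicategories with infinite tensor products (Theorem 3.4), and obtained a limit functor for every process theory of [1]. For finite relations, affine relations and unnormalised quantum processes, behaviours are exactly the infinite relations of the appropriate kind (Theorems 4.3 and 6.6). For substochastic and post-selected processes, no real-valued semantics is faithful (Proposition 5.4). In the finite-dimensional quantum case, Theorem 5.3 says precisely what the limit loses.

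One question we have not settled. Theorem 5.5 describes post-selected limits through a dilation, and only in discrete time. We do not have a test on the limit map alone, and Proposition 5.6 excludes the simplest candidate.

## A Proofs of Section 3

*Proof of Theorem 3.4.* Assume $\kappa$-continuity. We check in turn that (1) defines the limit, and that the limit preserves order, structural morphisms, composition and tensor. We then prove the converse.

**Existence.** For $j\subseteq k\subseteq l$, monotonicity gives
$$\pi^l_jf_l\pi_l=\pi^k_j\pi^l_kf_l\pi_l\subseteq\pi^k_jf_k\pi_k.$$
There are $\kappa$ contexts, so the meet $\bar f_j$ on the right of (1) exists. For $j\subseteq j'$, continuity gives $\pi^{j'}_j\bar f_{j'}=\bigwedge_{k\supseteq j'}\pi^k_jf_k\pi_k$. This equals $\bar f_j$, because the contexts above $j'$ are cofinal. So (1) defines a unique morphism $\operatorname{Lim}\mathbf f$.

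Taking $k=j$ shows that it satisfies $\mathbf f$. If $F$ also satisfies $\mathbf f$, then $\pi_jF=\pi^k_j\pi_kF\subseteq\pi^k_jf_k\pi_k$ for all $k\supseteq j$. Thus $\pi_jF\subseteq\bar f_j$ for all $j$, and $F\subseteq\operatorname{Lim}\mathbf f$.

**Order.** If $\mathbf f\subseteq\mathbf g$, then for each $j$ and a suitable $k$ we have $\pi_j\operatorname{Lim}\mathbf f\subseteq\pi^k_jf_k\pi_k\subseteq g_j\pi_j$. So $\operatorname{Lim}\mathbf f$ satisfies $\mathbf g$, and $\operatorname{Lim}\mathbf f\subseteq\operatorname{Lim}\mathbf g$. In particular, $\operatorname{Lim}$ is well defined on behaviours.

**Structural morphisms.** For a causal net, (1) reads $\pi_j\operatorname{Lim}\mathbf f=f_j\pi_j$. Identities, symmetries and discards are causal nets, so they are preserved. For discards this uses that $\pi_j$ is total.

**Composition.** Put $h_{k,l}=\pi^k_jg_k\pi^l_kf_l\pi_l$ for $j\subseteq k\subseteq l$. By (1) and continuity on each side,
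$$\pi_j\operatorname{Lim}\mathbf g\operatorname{Lim}\mathbf f=\bigwedge_{k\supseteq j}\pi^k_jg_k\pi_k\operatorname{Lim}\mathbf f=\bigwedge_{k\supseteq j}\ \bigwedge_{l\supseteq k}h_{k,l}.$$
Monotonicity of $\mathbf g$ gives $h_{l,l}\subseteq h_{k,l}$. The double meet is therefore $\bigwedge_lh_{l,l}=\pi_j\operatorname{Lim}(\mathbf g\mathbf f)$.

**Tensor.** Similarly,
$$(\pi_j\otimes\pi_j)(\operatorname{Lim}\mathbf f\otimes\operatorname{Lim}\mathbf g)=\bigwedge_{k,l\supseteq j}\pi^k_jf_k\pi_k\otimes\pi^l_jg_l\pi_l.$$
The pairs with $k=l$ are cofinal, so this is the $j$-th projection of $\operatorname{Lim}(\mathbf f\otimes\mathbf g)$.

**Converse.** Assume (ii). Let $D\subseteq\mathcal D(P,Q)$ be downward directed with $|D|\le\kappa$, and choose a surjection $d\colon\mathcal I\to D$. By induction on $|j|$, choose $a_j\in D$ below $d(i)$ for all $i\in j$, and below $a_{j'}$ for all contexts $j'\subsetneq j$. These are finitely many conditions. The net $(a_j)$ is decreasing and is eventually below each element of $D$.

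Fix a site $i_0$. The family with $P$ at $i_0$ and $I$ elsewhere has infinite tensor product $P$, and likewise for $Q$. Define $\hat a_j=a_j$ if $i_0\in j$, and $\hat a_j=1_I$ otherwise. The inequality $\top f\subseteq\top$ shows that $\hat{\mathbf a}$ is monotone. It also shows that $F\colon P\to Q$ satisfies $\hat{\mathbf a}$ exactly when $F$ is a lower bound of $(a_j)$. Hence $\operatorname{Lim}\hat{\mathbf a}=\bigwedge D$.

The same construction applies to any decreasing net, and for a constant net $b$ its limit is $b$. It commutes with contextwise composition and tensor. Since $\operatorname{Lim}$ is a monoidal functor, composing or tensoring with $b$ preserves $\bigwedge D$. ∎

## B Proofs of Section 4

*Proof of Theorem 4.1.*

**Partial functions.** The members of a downward directed set agree on the intersection of their domains, and the common restriction is their meet. Preservation follows by comparing domains. A compatible family of partial functions has a single domain, so Cartesian products are infinite tensor products.

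**The order on kernels.** If two finite kernels into a standard Borel space satisfy $f(\cdot|x)\ll g(\cdot|x)$ for all $x$, there is a jointly measurable density [20, Ch. 1]. Hence $f\subseteq g$ if and only if $f(E|x)\le g(E|x)$ for all $E$ and $x$.

**Meets.** It suffices to treat decreasing sequences $f_n\colon X\to Y$. The limit $f(E|x)=\lim_nf_n(E|x)$ is measurable in $x$. It is finitely additive in $E$ and dominated by $f_0(\cdot|x)$, hence countably additive. So $f$ is the meet.

Consequently, a lower bound of a decreasing sequence is its meet as soon as the total masses converge to its own at every input. This holds for $gf$, because $gf_n-gf$ has mass at most that of $f_n-f$. It holds for $fh$ by dominated convergence, and for $f\otimes g$ because masses multiply.

**Products.** A compatible family $h_j\colon Z\to X_j$ has a common mass $m(z)$. Where $m(z)>0$, apply Kolmogorov's extension theorem to the measures $h_j(\cdot|z)/m(z)$ and multiply by $m(z)$. Elsewhere take the zero measure. Measurability in $z$, equalities and inequalities all pass from the algebra of cylinder sets to the Borel sets by the monotone class theorem. Finally, $\prod_iX_i\times\prod_iY_i\cong\prod_i(X_i\times Y_i)$. Now apply Theorem 3.4. ∎

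*Proof of Lemma 4.2.* Cofiltered limits commute with finite limits and preserve monomorphisms. By hypothesis they therefore preserve image factorisations.

A directed meet of subobjects is their cofiltered limit. Composites and tensors of relations are built from finite limits and images, so they preserve these meets.

Put $X_\infty=\lim_jX_j$, with the graphs of the limit projections as the $\pi_j$. For a relation $R\rightarrowtail Z\times X_\infty$, the composite $\pi_jR$ is the image $R_j$ of $R$ in $Z\times X_j$. Taking the limit of these factorisations gives $R=\lim_jR_j$. So the projections reflect the order.

Conversely, in a compatible family $(R_j)$ the maps $R_k\to R_j$ are regular epimorphisms. Hence so is $\lim_kR_k\to R_j$, and $\lim_kR_k$ has the prescribed projections. Limits commute with binary products, which gives the last condition of Definition 3.1. ∎

*Proof of Theorem 4.3.* We verify the hypotheses of Lemma 4.2, then prove order reflection and fullness.

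**Hypotheses.** The category $\operatorname{Pro}(\mathcal E)=\operatorname{Lex}(\mathcal E,\mathsf{Set})^{\mathrm{op}}$ is regular, and $\mathcal E$ embeds in it fully, preserving finite limits and regular epimorphisms [16]. In $\operatorname{Lex}(\mathcal E,\mathsf{Set})$, filtered colimits commute with finite limits. So in $\operatorname{Pro}(\mathcal E)$ cofiltered limits commute with coequalisers of kernel pairs, as required.

For $\mathsf{LCAff}_{\mathbb K}$ we use the basic facts on linear compactness [17, Ch. II]. Continuous affine maps have closed images, continuous affine surjections split, and a family of closed affine subspaces with the finite intersection property has a common point. The first two facts make the category regular, with the surjections as regular epimorphisms, as in $\mathsf{KHaus}$.

In both categories the finite intersection property shows that a cofiltered limit of nonempty objects is nonempty. Applied to fibres, this shows that cofiltered limits of surjections are surjective.

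**The limit.** The inclusion $\pi^k_jf_k\subseteq g_j\pi^k_j$ says that $f_k\to X_j\times Y_j$ factors through $g_j$. The same holds with $\infty$ in place of $k$. Thus $\operatorname{Lim}\mathbf f$ is the intersection of the inverse images of the $f_k$, which is $\lim_kf_k$.

**Order reflection.** Suppose $\operatorname{Lim}\mathbf f\subseteq\operatorname{Lim}\mathbf g$. Then $\lim_kf_k\to X_j\times Y_j$ factors through $g_j$.

In case (i), maps from a cofiltered limit into an object of $\mathcal E$, and equations between such maps, occur at some stage. So $f_k\to X_j\times Y_j$ factors through $g_j$ for some $k$.

In cases (ii) and (iii), the images of the $f_k$ in $X_j\times Y_j$ stabilise, by finiteness or finite dimension. Images commute with cofiltered limits, so the stable value is the image of $\operatorname{Lim}\mathbf f$, which lies in $g_j$. In all cases $\mathbf f\subseteq\mathbf g$.

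**Fullness.** In cases (ii) and (iii), the images of a closed relation $R$ in the $X_j\times Y_j$ form a monotone net in the finite theory. Its limit is $R$, by the proof of Lemma 4.2. ∎

*Proof of Corollary 4.4.* The limit commutes with translation. By Theorem 4.3, linear time-invariant behaviours therefore correspond functorially to closed shift-invariant linear subspaces $V\subseteq(\mathbb K^{\mathbb Z})^{p+q}$.

These are the subspaces $\ker P(\Delta)$, by Willems' argument [18]. The annihilator of $V$ in the continuous dual $\mathbb K[z,z^{-1}]^{p+q}$ is a submodule, hence finitely generated. Since $V$ is closed, it is cut out by the translates of these generators. Conversely, each $\ker P(\Delta)$ is closed, linear and shift-invariant. ∎

## C Proofs of Section 5

*Proof of Theorem 5.2.* We use repeatedly that a CP map $h$ has norm $\|h(1)\|$.

**Monoidal structure.** The algebras $A^{**}$ and $A'^{**}$ map normally into $(A\otimes A')^{**}$ with commuting ranges. Tensor products of CP maps are CP on maximal tensor products [21, Thm. 3.5.3]. With the universal property of the maximal norm, this shows that $f\otimes f'$ is a morphism.

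Its normal extension sends $bb'$ to $\tilde f(b)\tilde f'(b')$ for all $b\in B^{**}$ and $b'\in B'^{**}$. Indeed, both expressions are separately ultraweakly continuous and agree on $B\times B'$. This gives the interchange law. The coherence isomorphisms are those of the maximal tensor product. Both compositions are bilinear and preserve complete positivity, so they are monotone. The discard axiom is $f(1)\le1$.

**Meets.** Let $D$ be downward directed. For $b\ge0$ the net $(d(b))_{d\in D}$ decreases, so $D$ has a pointwise ultraweak limit $f$. Complete positivity is closed under such limits, so $f$ is the meet.

A lower bound $h$ with $h(1)=\inf_dd(1)$ equals $f$, since $f-h$ is CP and vanishes at $1$. We may therefore check preservation of meets at the unit:

- for postcomposition by $g$, we have $0\le(\tilde d-\tilde f)(g(1))\le d(1)-f(1)\to0$;
- for precomposition by $h$, we have $\tilde h(d(1))\to\tilde h(f(1))$ by normality;
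- for tensoring with $g$, we have $d(1)g(1)\to f(1)g(1)$.

**Products.** Let $A_\infty$ be the C\*-inductive limit and $\pi_j$ the inclusion of $A_j$. Composing with $\pi_j$ restricts a map $A_\infty\to Z^{**}$ to $A_j$. Compatible CP contractions on the $A_j$ extend uniquely to $A_\infty$. A bounded map on $A_\infty$ is CP exactly when all its restrictions are, so the order is reflected.

Both $A_\infty\otimes B_\infty$ and the inductive limit of the $A_j\otimes B_j$ are universal for commuting pairs of unital \*-homomorphisms out of $A_\infty$ and $B_\infty$. They are thus canonically isomorphic. Now apply Theorem 3.4. ∎

*Proof of Theorem 5.3.* We need the following form of Dini's theorem. Let $(c_k)$ be a bounded decreasing net of self-adjoint elements of a C\*-algebra $C$, whose infimum in $C^{**}$ is at most $0$. Then for each $\varepsilon>0$ some $c_k\le\varepsilon1$. Indeed, the sets of states $\{\omega\mid\omega(c_k)\ge\varepsilon\}$ are weak\* compact and decreasing, with empty intersection, so one of them is empty.

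**(i)** Suppose the condition holds. Since $f_k-\operatorname{Lim}\mathbf f|_{B_k}$ is CP, so is $g_j+\varepsilon N_j-\operatorname{Lim}\mathbf f|_{B_j}$. Letting $\varepsilon\to0$ shows that $\operatorname{Lim}\mathbf f$ satisfies $\mathbf g$.

Conversely, write $B_j=M_d(\mathbb C)$. By Choi's theorem, a map $h$ on $B_j$ is CP exactly when the matrix $C(h)=[h(e_{rs})]$ is positive. Also $C(N_j)=1$. The elements $c_k=C(f_k|_{B_j}-g_j)$ of $M_d(A_\infty)$ decrease to $C(\operatorname{Lim}\mathbf f|_{B_j}-g_j)\le0$. So some $c_k\le\varepsilon1$, which is the required condition.

**(ii)** Put $e=(\operatorname{Lim}\mathbf f)(1)$. If $e\in A_\infty$, Dini's theorem applied to $f_k(1)-e$ gives norm convergence.

Conversely, for $b\in B_j$ and $k\supseteq j$,
$$\|f_k(b)-(\operatorname{Lim}\mathbf f)(b)\|\le\|b\|\,\|f_k(1)-e\|.$$
If the right side tends to $0$, then $(\operatorname{Lim}\mathbf f)(b)\in A_\infty$. Such $b$ are dense in $B_\infty$.

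**(iii)** Two comparable unital CP maps are equal. So total nets are causal, and equivalent total nets coincide. The inverse of $\operatorname{Lim}$ is $T\mapsto(T|_{B_j})_j$. ∎

*Proof of Proposition 5.4.* The scalars of $\operatorname{Obs}(\mathcal C)$ are classes of decreasing nets in $[0,1]$. Two nets are equivalent exactly when they have the same infimum and either both or neither attain it.

Put $u_j=\frac12$ and $v_j=\frac12+2^{-|j|-1}$. As behaviours, $u\ne v$ and $v\ne v^2$, but $uv=v^2$. For a functor $F$ as in the statement, $F(u)F(v)=F(v)^2$. So either $F(u)=F(v)$, or $F(v)=0=F(v^2)$. ∎

*Proof of Theorem 5.5.* We index nets by $n$ in place of $[0,n]$.

Given $T$, put $f_n(b)=T(b\otimes p_n)$ for $b\in B_{[0,n]}$. This lies in $A_{[0,n]}$ by causality. The net is monotone because $p_{n+1}\le p_n$, and its limit is $\Phi$ by Theorem 5.2.

Conversely, let $\Phi=\operatorname{Lim}\mathbf f$. Set $B_{[0,-1]}=\mathbb C$ and let $f_{-1}$ be the unit map. The maps
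$$d_m=f_{m-1}-f_m|_{B_{[0,m-1]}}\colon B_{[0,m-1]}\to A_{[0,m]}$$
are CP. They describe failure at time $m$. Choose a state on each $B_i$, and let $s_m\colon B_\infty\to B_{[0,m-1]}$ be the unital CP map that applies these states at the sites $i\ge m$.

An element of $B'_{[0,n]}$ is a family $(b_w)$ in $B_{[0,n]}$ indexed by words $w\in\{0,1\}^{n+1}$. Define a CP map into $A_{[0,n]}$ by
$$T_n\big((b_w)\big)=f_n(b_{1^{n+1}})+\sum_{m=0}^nd_m\big(s_m(b_{1^m0^{n+1-m}})\big).$$
On $B_{[0,n]}$ we have $f_{n+1}+d_{n+1}s_{n+1}=f_n$, so $T_{n+1}$ restricts to $T_n$. Also $T_0(1)=f_0(1)+d_0(1)=1$. The $T_n$ therefore extend to a causal channel $T$, and $T(b\otimes p_n)=f_n(b)$. ∎

*Proof of Proposition 5.6.* We write morphisms as kernels between bit sequences. Let $\Psi$ ignore its input and output independent uniform bits.

If the first $1$ in the input $x$ is at position $n$, let $\Phi(\cdot|x)$ be the restriction of $\Psi$ to the event that $y_t=x_{t+1}$ for all $n\le t<2n$. This has mass $2^{-n}$. Put $\Phi(\cdot|0^\infty)=0$. The map $x\mapsto\Phi(\cdot|x)$ is continuous in total variation, so $\Phi$ is quasi-local. Clearly $\Phi\subseteq\Psi$.

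Suppose $\Phi=\operatorname{Lim}\mathbf f$, and fix $n\ge1$. For $n\le m\le2n$, call a pair of words $x,y$ on $[0,m]$ *matched* if $x$ begins with $0^n1$ and $y_t=x_{t+1}$ for $n\le t<m$. We claim that $f_m(y|x)\ge2^{-m-1}$ on matched pairs.

For $m=2n$ this holds because $\Phi$ satisfies $\mathbf f$. For smaller $m$, choose $x_{m+1}=y_m$. Both values of $y_{m+1}$ then give matched pairs, and monotonicity yields $f_m(y|x)\ge2\cdot2^{-m-2}$.

At $m=n$ every $y$ is matched, so $f_n$ has mass $1$ on the input $0^n1$. By monotonicity, $f_{n-1}$ has mass $1$ on $0^n$. Since $n$ was arbitrary, $\operatorname{Lim}\mathbf f$ has mass $1$ on $0^\infty$, a contradiction. ∎

## D Proofs of Section 6

*Proof of Lemma 6.1.* Suppose $f=(e\otimes1)h$ and $g=(\top\otimes1)h$. For large $c$ the effect $c\top-e$ is CP, hence so is $cg-f$.

Conversely, if $cg-f$ is CP, take
$$h=|0\rangle\langle0|\otimes c^{-1}f+|1\rangle\langle1|\otimes(g-c^{-1}f),\qquad e=c\,\langle0|\cdot|0\rangle.$$

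Finally, the Choi operator $\sum_a|v_a\rangle\langle v_a|$ of a CP map has the span of its Kraus operators as its range. For positive matrices, $P\le cQ$ holds for some $c$ exactly when $\operatorname{ran}P\subseteq\operatorname{ran}Q$. ∎

*Proof of Proposition 6.2.*

**(i)** Let $W_n$ be the sum of the basis vectors of weight one on the sites $[0,n]$, and put $V_n=\operatorname{span}\{|0^{n+1}\rangle,W_n\}$. Since $W_{n+1}=W_n\otimes|0\rangle+|0^{n+1}\rangle\otimes|1\rangle$, we have $V_{n+1}\subseteq V_n\otimes\mathbb C^2$. The projections onto the $V_n$ thus form a monotone net $\mathbf w$ of unnormalised states. Let $\mathbf z$ be the net of pure states $|0^{n+1}\rangle$.

Every $w_n$ has a marginal of full rank at site $0$, so $\mathbf w\not\subseteq\mathbf z$.

Let $q_i=|1\rangle\langle1|$ at site $i\le n$. Its compression to $V_n$ has norm $1/(n+1)$. A positive functional $\omega$ satisfying $\mathbf w$ is supported on every $V_n$, so $\omega(q_i)\le\omega(1)/(n+1)$ for all $n\ge i$. Hence $\omega(q_i)=0$ for all $i$, and $\omega$ is a multiple of the all-zero product state. These multiples satisfy both nets, and no other functional satisfies $\mathbf z$.

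**(ii)** Let $P_n$ be the projection onto $n+1$ Bell pairs, and put $d=2^{n+1}$. The effect $e$ is a positive element of the bidual lying below a multiple of $P_n$, so $e\le\|e\|P_n$. On $[0,n]$ the functional $\eta$ is $\eta(1)$ times the Bell state, whose marginal is the normalised trace $\tau$.

For $s=(e\otimes1)(1\otimes\eta)$ we obtain
$$0\le s(1)\le\|e\|\,\eta(1)\,(\mathrm{id}\otimes\tau)(P_n)=\|e\|\,\eta(1)\,d^{-2}\,1.$$
Letting $n\to\infty$ gives $s=0$. ∎

*Proof of Proposition 6.4.* We show that the operations are well defined, satisfy the axioms and preserve directed meets, and then construct the products.

**Well-definedness.** A locally semisimple algebra is von Neumann regular, so all its modules are flat [22, Cor. 1.13]. Given $[m]\colon A\to B$ and $[n]\colon B\to C$, the map
$$(CnB)\otimes_B(BmA)\longrightarrow N\otimes_BM$$
is therefore injective. The annihilator of $n\otimes m$ can thus be computed on the left. There it depends only on $[m]$ and $[n]$, since $BmA\cong(B\otimes A^{\mathrm{op}})/\operatorname{Ann}[m]$, and similarly for $n$. The same argument over $\mathbb C$ applies to the tensor.

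**Axioms.** The usual unit, associativity, interchange and symmetry isomorphisms of bimodules preserve the distinguished elements. They give the axioms of a symmetric monoidal category.

We have $[m]\subseteq[m']$ exactly when there is a bimodule map $Bm'A\to BmA$ sending $m'$ to $m$. Tensoring such maps shows that both compositions are monotone. Discards are compatible with $\otimes$ by construction. The discard has annihilator $0$, so it is the greatest effect.

**Meets.** The meet of a downward directed set of morphisms is given by the union of their annihilators. Its cyclic bimodule is the directed colimit of theirs. Tensor products commute with directed colimits, and an element of a directed colimit vanishes exactly when it vanishes at some stage. So the annihilator of a composite or tensor with the meet is again the union of the corresponding annihilators.

**Products.** Let $\pi_j$ be induced by the inclusion $A_j\to A_\infty$. It is total. For $h\colon Z\to A_\infty$, composing with $\pi_j$ restricts scalars, so
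$$\operatorname{Ann}(\pi_jh)=\operatorname{Ann}(h)\cap(A_j\otimes Z^{\mathrm{op}}). \tag{2}$$
Left ideals of a directed union of rings correspond, by an order isomorphism, to families of left ideals compatible under intersection. Finally, $A_\infty\otimes B_\infty=\bigcup_jA_j\otimes B_j$. ∎

*Proof of Lemma 6.5.* Put $E=\operatorname{Hom}(\mathcal H,\mathcal K)$. The bimodule action identifies $\mathcal B(\mathcal K)\otimes\mathcal B(\mathcal H)^{\mathrm{op}}$ with $\operatorname{End}(E)$. The annihilator of $(v_1,\dots,v_n)$ consists of the endomorphisms vanishing on the span of the $v_a$.

Taking annihilators is an order-reversing bijection from subspaces of $E$ to left ideals of $\operatorname{End}(E)$, and every subspace is a Kraus span. By Lemma 6.1, the assignment is well defined, full, monotone and order-reflecting.

Composition of linear maps gives a bimodule isomorphism
$$\operatorname{Hom}(\mathcal K,\mathcal L)\otimes_{\mathcal B(\mathcal K)}\operatorname{Hom}(\mathcal H,\mathcal K)\cong\operatorname{Hom}(\mathcal H,\mathcal L).$$
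It sends $(w_b)_b\otimes(v_a)_a$ to $(w_bv_a)_{b,a}$, a Kraus family of the composite. Likewise $(v_a\otimes v'_b)_{a,b}$ is a Kraus family of the tensor product. Identities and symmetries have a single unitary Kraus operator, which induces the corresponding algebra isomorphism. The Kraus operators of the trace span $\operatorname{Hom}(\mathcal H,\mathbb C)$, so their annihilator is $0$ and discards are preserved. ∎

*Proof of Theorem 6.6.* The functor exists by Theorem 3.4, Proposition 6.4 and Lemma 6.5. By that lemma, it suffices to prove order reflection and fullness for nets in $\mathsf{QRel}$ between families $\mathbf A,\mathbf B$ of matrix algebras. Put $R_j=B_j\otimes A_j^{\mathrm{op}}$ and $R_\infty=\bigcup_jR_j$.

**Nets as ideals.** Let $k$ be a context containing $j$, or $\infty$. For $g\colon A_j\to B_j$, precomposing with the projection extends scalars from $A_j$ to $A_k$. By right exactness, $\operatorname{Ann}(g\pi^k_j)$ is the left ideal of $B_j\otimes A_k^{\mathrm{op}}$ generated by $\operatorname{Ann}(g)$. Combining this with restriction of scalars as in (2) gives, for every $F\colon A_k\to B_k$,
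$$\pi^k_jF\subseteq g\pi^k_j\iff\operatorname{Ann}(g)\subseteq\operatorname{Ann}(F). \tag{3}$$
Thus a monotone net is exactly an increasing net of left ideals $\operatorname{Ann}(f_j)\subseteq R_j$. Their union is a left ideal of $R_\infty$, so (3) gives
$$\operatorname{Ann}(\operatorname{Lim}\mathbf f)=\bigcup_k\operatorname{Ann}(f_k).$$

**Order reflection.** If $\operatorname{Lim}\mathbf f\subseteq\operatorname{Lim}\mathbf g$, then each $\operatorname{Ann}(g_j)$ lies in this union. Being finite-dimensional, it lies in $\operatorname{Ann}(f_k)$ for some $k\supseteq j$. By (3), $\mathbf f\subseteq\mathbf g$. Faithfulness follows.

**Fullness.** A left ideal $L$ of $R_\infty$ is the union of the increasing net of left ideals $L\cap R_j$. It is therefore the annihilator of the limit of the corresponding monotone net. ∎
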